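# The joint law of the point-to-line and replica partition functions of the log-gamma polymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bisi, O'Connell and Zygouras computed the law of the replica partition function of a log-gamma polymer. We compute its joint law with the point-to-line partition function, for all positive parameters, when the two sets of boundary weights are coupled through Dufresne's identity. We give a Brownian representation, a contour integral of gamma functions, and a formula in terms of two non-intersecting paths. We deduce that $\pi$ times the square root of the replica overlap converges to the Kolmogorov distribution if and only if the parameters satisfy $\sum\alpha_i^{-2}=\infty$. Finally, we show that symmetry in the parameters forces the coupling, and that it fails for three or more replicas.

## 1. Introduction

### 1.1. Background

Write $\mathrm{invGamma}(a,\beta)$ for the law of $\beta/\gamma$, where $\gamma$ is a standard gamma variable of shape $a$. Fix $\alpha_1,\dots,\alpha_n>0$ and independent weights
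$$W_{i,j}\sim\mathrm{invGamma}(\alpha_i+\alpha_j,1),\qquad 1\le i<j\le n.$$
Consider paths that start at $(1,n)$, take steps $(1,0)$ or $(0,-1)$, and stop on the diagonal. Let $Y_k$ be the sum, over the paths ending at $(k,k)$, of the product of the off-diagonal weights visited. Set
$$L_n=\sum_{k=1}^nA_kY_k,\qquad Q_n=\sum_{k=1}^nB_kY_k^2,$$
where the pairs $(A_k,B_k)$ are independent of each other and of $W$, with
$$A_k\sim\mathrm{invGamma}(2\alpha_k,2),\qquad B_k\sim\mathrm{invGamma}(\alpha_k,\tfrac12).\tag{1.1}$$

The variable $L_n$ is twice the point-to-line partition function of Seppäläinen's log-gamma polymer [Sep12]. Bisi and Zygouras [BZ19] expressed its Laplace transform through orthogonal Whittaker functions. FitzGerald and Warren [FW20] identified its law with that of the time integral of the O'Connell–Yor partition function. Chhaibi [Chh15] obtained related identities for each semisimple Lie group.

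The variable $Q_n$ is the *replica partition function* of Bisi, O'Connell and Zygouras [BOZ21]. We have set their parameter $\beta$, which only rescales $Q_n$, to $1/2$. They apply the geometric Burge correspondence to the symmetric matrix with entries $W_{i,j}$ and diagonal $W_{k,k}=B_k$. They prove that the diagonal of the output, called the *shape*, follows a Whittaker measure. One of its coordinates is $Q_n$, which gives [BOZ21, Theorems 6.1 and 6.3]
$$\mathbb E\,e^{-rQ_n}\ \propto\ \int_{\mathbb R_{>0}^n}e^{-rx_1-1/(2x_n)}\,\Psi_{-\alpha}(x)\prod_i\frac{dx_i}{x_i}.\tag{1.2}$$
They also show that $Q_n$ has the law of a half-space partition function. The GOE Tracy–Widom limit of the latter was later proved by Imamura, Mucciconi and Sasamoto [IMS22].

The motivation for replicas given in [BOZ21] is localization. This is measured by the ratio
$$q_n=Q_n/L_n^2,$$
whose law is not determined by the separate laws of $L_n$ and $Q_n$. Limit theorems for the localized endpoint, in terms of conditioned random walks or Bessel processes, are known for the stationary log-gamma polymer [CN16] and for the continuum polymer [DZ24].

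### 1.2. Contributions of this work

Let $b_1,\dots,b_n$ be independent standard Brownian motions with drifts $-\alpha_1,\dots,-\alpha_n$, independent of $W$. Except in Section 6, we take
$$A_k=\int_0^\infty e^{b_k(t)}dt,\qquad B_k=\int_0^\infty e^{2b_k(t)}dt.\tag{1.3}$$
By Dufresne's identity [Duf90], these have the laws (1.1). Now $L_n$ and $Q_n$ are the one- and two-replica partition functions of a single polymer, in which the endpoint $(k,t)$ has weight $Y_ke^{b_k(t)}$. The ratio $q_n$ is the integral of the squared endpoint density, that is, the *overlap*.

Our main result, Theorem 3.1, extends (1.2) to an explicit formula for
$$\mathbb E\,e^{-uL_n-rQ_n},\qquad u\ge0,\ r>0.$$
It rests on Theorem 2.1, which extends the identity of [FW20] to the pair $(L_n,Q_n)$. Theorem 4.1 describes the same law through the geometric RSK correspondence. From it we obtain Theorem 5.1:
$$\pi\sqrt{q_n}\ \text{ converges to the Kolmogorov law}\quad\Longleftrightarrow\quad\sum_i\alpha_i^{-2}=\infty .$$
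For equal parameters, the limit is independent of the Tracy–Widom fluctuation of the free energy.

One would like Whittaker formulas also for more replicas, for the unmodified boundary weights $B_k=A_k^2$, and for the joint law of $L_n$ with the whole shape. Theorem 6.1 shows that all three lack the symmetry in $\alpha$ that a Whittaker measure would impose. It also shows that (1.3) is the only coupling for which $(L_n,Q_n)$ has this symmetry. We do not exclude formulas of other kinds.

The potential $ue^x+re^{2x}$ is the boundary term of the BC Toda chain. The gamma kernel in Theorem 3.1 corresponds to the Mellin–Barnes kernel of its wave functions, due to Iorgov and Shadura [IS05] for $r=0$ and to Belousov, Derkachov and Khoroshkin [BDK26] in general. We do not claim that kernel as new. The substitution in Section 4 is a lattice analogue of the change of variables for the Schwarzian measure; see [BLW24].

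**Organization of the article.** Sections 2, 3 and 4 contain the three descriptions of the joint law. Section 5 treats the limit of the overlap, and Section 6 the obstructions to further extensions. An estimate on gamma functions is proved in the appendix. Throughout, $\psi=\Gamma'/\Gamma$.

## 2. Replicas and the O'Connell–Yor polymer

Define $Y_k^{(i)}$ like $Y_k$, with paths starting at $(i,n)$. For $\xi\in\mathbb R^n_{\ge0}$, define $L_n(\xi)$ and $Q_n(\xi)$ by replacing $Y_k$ with $\sum_i\xi_iY_k^{(i)}$. The original model is $\xi=e_1=(1,0,\dots,0)$.

The O'Connell–Yor partition functions [OY01] with initial condition $\xi$ are
$$\xi_i(t)=e^{b_i(t)}\Big(\xi_i+\int_0^te^{-b_i(s)}\xi_{i-1}(s)\,ds\Big),\qquad \xi_0\equiv0 .$$
They form a diffusion with generator
$$\mathcal G_n=\sum_{i=1}^n\Big[\tfrac12\xi_i^2\partial_i^2+\big((\tfrac12-\alpha_i)\xi_i+\xi_{i-1}\big)\partial_i\Big].$$

**Theorem 2.1.** *For every $n\ge1$ and $\xi\in\mathbb R_{\ge0}^n$,*
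$$\big(L_n(\xi),Q_n(\xi)\big)\overset d=\Big(\int_0^\infty\xi_n(t)\,dt,\ \int_0^\infty\xi_n(t)^2\,dt\Big).$$

We need two standard facts. By induction on $i$, each $\xi_i(t)$ almost surely tends to $0$ exponentially fast. Let $V\ge0$ be continuous, and let $F$ be a bounded $C^2$ function on $\mathbb R_{>0}^n$ with limit $1$ at the origin. Then
$$\mathcal G_nF=V(\xi_n)F\quad\Longrightarrow\quad F(\xi)=\mathbb E\exp\Big(-\int_0^\infty V(\xi_n(t))\,dt\Big),\tag{2.1}$$
because $F(\xi(t))\exp(-\int_0^tV(\xi_n))$ is a bounded martingale.

Next, let $y\sim\mathrm{invGamma}(\theta,v)$, and suppose that $y\phi(y)$ and $y^2\phi'(y)$ are bounded. Integration by parts gives
$$\mathbb E\big[y^2\phi'(y)+((1-\theta)y+v)\phi(y)\big]=0.\tag{2.2}$$

Fix $g>0$ and independent $w_i\sim\mathrm{invGamma}(\alpha_i+g,1)$. Put $\eta_0=0$ and $\eta_i=w_i(\eta_{i-1}+\xi_i)$, and define
$$\mathsf P^g_mH(\xi)=\mathbb E\,H(\eta_1,\dots,\eta_m),\qquad \mathsf R^g_mH(\xi)=\mathbb E\,H(\eta_1,\dots,\eta_{m-1},\eta_{m-1}+\xi_m).$$
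Let $\mathcal B_m$ be the class of smooth functions on $\mathbb R_{>0}^m$ that are bounded, together with all their derivatives, in logarithmic coordinates. Both operators preserve $\mathcal B_m$, since each $\eta_i$ is a linear form in $\xi$ with nonnegative coefficients.

**Proposition 2.2.** *On $\mathcal B_m$ we have $\mathcal G_m\mathsf R_m^g=\mathsf R_m^g\widetilde{\mathcal G}_m$ and $\mathcal G_m\mathsf P^g_m=\mathsf P^g_m\mathcal G_m$. Here, with $y,s$ denoting the last two variables ($y=0$ if $m=1$),*
$$\widetilde{\mathcal G}_m=\mathcal G_{m-1}+\tfrac12s^2\partial_s^2+(\tfrac12-\alpha_m)s\partial_s-y\big(s\partial_s^2+(1-\alpha_m-g)\partial_s\big).$$

*Proof.* All terms below are integrable, because $\eta_{i-1}/\eta_i\le1/w_i$. The first relation is trivial for $m=1$.

The first relation implies the second for the same $m$. Indeed, $\mathsf P_m^gH=\mathsf R_m^g\bar H$, where $\bar H(\cdot,s)=\mathbb EH(\cdot,w_ms)$. By (2.2) with $\phi=\partial_mH$,
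$$s\bar H_{ss}+(1-\alpha_m-g)\bar H_s=-\overline{\partial_mH}.$$
Hence $\widetilde{\mathcal G}_m\bar H=\overline{\mathcal G_mH}$.

Now assume the second relation for $m-1$. Write $x=\xi_m$, $y=\eta_{m-1}$ and $s=x+y$. Apply that relation, at fixed $x$, to $H(\eta_1,\dots,\eta_{m-1},\eta_{m-1}+x)$. The chain rule gives
$$\begin{aligned}\mathcal G_m\mathsf R_m^gH=\mathbb E\Big[&\mathcal G_{m-1}H+\tfrac12(x^2+y^2)H_{ss}+y^2H_{ys}\\&+\big((\tfrac12-\alpha_{m-1})y+(\tfrac12-\alpha_m)x+\eta_{m-2}+\xi_{m-1}\big)H_s\Big].\end{aligned}$$
Given $\eta_1,\dots,\eta_{m-2}$, the variable $y$ is inverse gamma with scale $\eta_{m-2}+\xi_{m-1}$. By (2.2),
$$\mathbb E\big[(\eta_{m-2}+\xi_{m-1})H_s\big]=-\mathbb E\big[y^2(H_{ys}+H_{ss})+(1-\alpha_{m-1}-g)yH_s\big].$$
Therefore
$$\mathcal G_m\mathsf R_m^gH=\mathbb E\Big[\mathcal G_{m-1}H+\tfrac12(x^2-y^2)H_{ss}+\big((\tfrac12-\alpha_m)x+(g-\tfrac12)y\big)H_s\Big].$$
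Substituting $x=s-y$ gives the first relation for $m$. ∎

*Proof of Theorem 2.1.* Fix $u,r\ge0$ and set
$$V(y)=uy+ry^2,\qquad F_n(\xi)=\mathbb E\,e^{-uL_n(\xi)-rQ_n(\xi)},\qquad f_{\alpha_k}(s)=\mathbb E\,e^{-usA_k-rs^2B_k}.$$
Differentiation under the expectation shows that $f_\alpha\in\mathcal B_1$. By the Feynman–Kac formula,
$$\tfrac12s^2f_\alpha''+(\tfrac12-\alpha)sf_\alpha'=V(s)f_\alpha.\tag{2.3}$$
We prove by induction that $F_n\in\mathcal B_n$ and
$$\mathcal G_nF_n=V(\xi_n)F_n.\tag{2.4}$$
The case $n=1$ is (2.3). For $n>1$, conditioning on the weights in column $n$ gives
$$F_n=\mathsf R_n^{\alpha_n}H,\qquad H(\eta,s)=F_{n-1}(\eta)f_{\alpha_n}(s).\tag{2.5}$$
When $g=\alpha_n$,
$$\widetilde{\mathcal G}_n=\mathcal G_{n-1}+(1-2y/s)\big(\tfrac12s^2\partial_s^2+(\tfrac12-\alpha_n)s\partial_s\big).$$
It follows that
$$\widetilde{\mathcal G}_nH=\big[V(y)+(1-2y/s)V(s)\big]H=V(s-y)H.$$
The last equality holds for $V(y)=y$ and for $V(y)=y^2$, hence for our $V$. Since $s-y=\xi_n$, Proposition 2.2 gives (2.4).

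By (2.1), the two joint Laplace transforms agree for $\xi\in\mathbb R^n_{>0}$. The general case follows by continuity. ∎

**Corollary 2.3.** *Let $z>0$, $g\ge\frac12$, $u=z(g-\frac12)$ and $r=z^2/2$. Put*
$$h(\xi)=e^{-z\xi_n}F_n(\xi),\qquad \ell_n(\xi)=\mathbb E\,e^{-zL_n(\xi)}.$$
*Then $\mathsf P_n^gh=\ell_n$. Moreover, if $\alpha_{n+1}=g$, then*
$$\mathbb E\exp\big(-z(g-\tfrac12)L_{n+1}-\tfrac12z^2Q_{n+1}\big)=\mathbb E\,e^{-zL_n}.\tag{2.6}$$

*Proof.* The function $e^{-zs}$ solves (2.3) with $\alpha=g$, so it equals $f_g$ by (2.1). With $\alpha_{n+1}=g$, formula (2.5) becomes $F_{n+1}(\xi,x)=e^{-zx}\,\mathsf P_n^gh(\xi)$. Inserting this in (2.4) gives $\mathcal G_n\mathsf P_n^gh=z\xi_n\mathsf P_n^gh$. Both claims follow from (2.1) and Theorem 2.1. ∎

## 3. The joint Laplace transform

Let
$$s_n(\lambda)=\frac1{(2\pi\mathrm i)^nn!}\prod_{i\ne j}\frac1{\Gamma(\lambda_i-\lambda_j)}.$$
Fix $c>\max_i\alpha_i$. Let $\mathcal C$ be the union of the rays $c+e^{\pm3\pi\mathrm i/4}\mathbb R_{\ge0}$, oriented upwards.

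**Theorem 3.1.** *Let $n\ge2$, $u\ge0$ and $r>0$. Put $z=\sqrt{2r}$ and $g=\frac12+u/z$. Then*
$$\mathbb E\,e^{-uL_n-rQ_n}=\int_{\mathcal C^n}M(\lambda)\,s_n(\lambda)\,d\lambda,$$
*where*
$$M(\lambda)=\frac{\prod_{i,j}\Gamma(\lambda_i-\alpha_j)\Gamma(\lambda_i+\alpha_j)}{\prod_{i\le j}\Gamma(\alpha_i+\alpha_j)\prod_{i<j}\Gamma(\lambda_i+\lambda_j)}\ \prod_{j=1}^n(2z)^{\alpha_j-\lambda_j}\frac{\Gamma(g+\alpha_j)}{\Gamma(g+\lambda_j)}.$$
*The integral converges absolutely. In particular, the law of $(L_n,Q_n)$ is symmetric in $\alpha_1,\dots,\alpha_n$.*

We first state the published results that we use. In this section, integrals over positive variables are taken with respect to $\prod dx_i/x_i$.

For an array $\zeta=(\zeta_{i,j})_{1\le j\le i\le n}$, let $|\zeta_i|$ be the product of row $i$, with $|\zeta_0|=1$. Define
$$\mathsf K_\lambda\phi(x)=\int\phi(\zeta_{1,1},\dots,\zeta_{n,1})\prod_{i=1}^n\Big(\frac{|\zeta_i|}{|\zeta_{i-1}|}\Big)^{\lambda_i}\exp\Big(-\sum_{j\le i<n}\Big[\frac{\zeta_{i+1,j+1}}{\zeta_{i,j}}+\frac{\zeta_{i,j}}{\zeta_{i+1,j}}\Big]\Big),$$
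where the integral is over arrays with last row $x$. The Whittaker function is $\Psi_\lambda=\mathsf K_\lambda1$. It satisfies $\Psi_\lambda(x')=\Psi_{-\lambda}(x)$ for $x'=(1/x_n,\dots,1/x_1)$. Put
$$P_g(x,y)=\prod_{j\le n}(x_j/y_j)^ge^{-x_j/y_j}\prod_{j<n}e^{-y_{j+1}/x_j}.$$

**(W1)** *Geometric row insertion* [COSZ14, Section 3], [OSZ14, Section 3]. For bounded $\phi\ge0$ and $g,b>0$,
$$\mathsf K_{-\alpha}\mathsf P_n^g\phi(x)=\frac{\int P_g(x,y)\,\mathsf K_{-\alpha}\phi(y)}{\prod_j\Gamma(g+\alpha_j)},\qquad(\mathsf P_n^b)^n\phi(e_1)=\frac{\int e^{-1/x_n}\Psi_{(-b,\dots,-b)}(x)\,\mathsf K_{-\alpha}\phi(x)}{\prod_j\Gamma(b+\alpha_j)^n}.$$
Also, $\int\Psi_\lambda(x)P_g(x,y)=\prod_j\Gamma(g+\lambda_j)\,\Psi_\lambda(y)$ when all $\Re\lambda_j>-g$, the integral being over $x$.

**(W2)** *Plancherel theorem and Bump–Stade identity* (see [OSZ14], [BZ19]). The map $f\mapsto\int f\Psi_\lambda$ is an isometry from $L^2(\mathbb R^n_{>0})$ into $L^2((\mathrm i\mathbb R)^n,s_n(\lambda)d\lambda)$. For $\kappa>0$ and $\Re(\lambda_i+\nu_j)>0$,
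$$\int e^{-\kappa x_1}\Psi_\lambda\Psi_\nu=\int e^{-\kappa/x_n}\Psi_{-\lambda}\Psi_{-\nu}=\kappa^{-\sum(\lambda_i+\nu_i)}\prod_{i,j}\Gamma(\lambda_i+\nu_j).$$

**(W3)** *Ishii–Stade identity* [IS13], in the form of [BZ19, Section 2]. Let $G_0=1$ and
$$G_n(x)=\int_{\mathbb R_{>0}^n\times\mathbb R_{>0}^{n-1}}P_{\alpha_n}(x,y)\,e^{-y_1}\Big(\frac{\prod v_j}{\prod y_j}\Big)^{\alpha_n}\prod_{j<n}e^{-y_{j+1}/v_j-v_j/y_j}\,G_{n-1}(v).$$
This is the $\mathfrak{so}_{2n+1}$-Whittaker function with parameter $\alpha$, evaluated at $x'$. For $\Re\lambda_i>\max_j\alpha_j$,
$$\int\Psi_\lambda G_n=\frac{\prod_{i,j}\Gamma(\lambda_i-\alpha_j)\Gamma(\lambda_i+\alpha_j)}{\prod_{i<j}\Gamma(\lambda_i+\lambda_j)}.$$

We also need the following bounds, proved in the appendix.

**Proposition 3.2.** *Write $\lambda_j=c-x_j+\mathrm iy_j$ with $0\le x_j\le|y_j|$, and put $\varrho_j=2+|y_j|$. Then*
$$|M(\lambda)s_n(\lambda)|\le C\prod_j\exp\big(-nx_j\log\varrho_j+Cx_j+\tfrac\pi2(n-1)|y_j|\big).\tag{3.1}$$
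*For fixed $b>0$, we have $|\Gamma(b+\lambda_j)|\le C\varrho_j^Ce^{-\pi|y_j|/2}$. On $\mathcal C$, we have $|\Gamma(b+\lambda_j)b^{-\lambda_j}|\le Ce^{C|y_j|}\,\Gamma(b)$ uniformly in $b\ge1$.*

*Proof of Theorem 3.1.* Write $\widehat\phi(\lambda)=\int\Psi_\lambda\,\mathsf K_{-\alpha}\phi$, and let $h,\ell_n$ be as in Corollary 2.3.

Since $A_n/2\sim\mathrm{invGamma}(2\alpha_n,1)$, conditioning on column $n$ gives
$$\ell_n=\mathsf P_n^{\alpha_n}\big[e^{-2z\xi_n}\ell_{n-1}(\xi_1,\dots,\xi_{n-1})\big],\qquad\ell_0=1.$$
For $z=1/2$, induction and (W1) give $\mathsf K_{-\alpha}\ell_n=G_n/\prod_{i\le j}\Gamma(\alpha_i+\alpha_j)$. So (W3) evaluates $\widehat{\ell_n}$. By homogeneity, a general $z$ contributes the factor $(2z)^{\sum(\alpha_j-\lambda_j)}$.

On the other hand, $\mathsf P_n^gh=\ell_n$ and (W1) give
$$\widehat{\ell_n}(\lambda)=\widehat h(\lambda)\prod_j\frac{\Gamma(g+\lambda_j)}{\Gamma(g+\alpha_j)}.$$
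This follows from Tonelli's theorem for real $\lambda$, and then from Fubini's theorem, since $|\Psi_\lambda|\le\Psi_{\Re\lambda}$. Hence $\widehat h=M$ when all $\Re\lambda_i>\max_j\alpha_j$.

To invert the transform, apply (W2) to the two functions
$$(\textstyle\prod x_i)^c\,\mathsf K_{-\alpha}h(x),\qquad(\textstyle\prod x_i)^{-c}e^{-1/x_n}\Psi_{(-b,\dots,-b)}(x).$$
The first is at most $e^{-zx_1}\Psi_{c-\alpha}(x)$, so both lie in $L^2$ by the Bump–Stade identity. Together with (W1), this gives
$$(\mathsf P_n^b)^nh(e_1)=\int_{(c+\mathrm i\mathbb R)^n}M(\lambda)\prod_j\frac{\Gamma(b+\lambda_j)^n}{\Gamma(b+\alpha_j)^n}\,s_n(\lambda)\,d\lambda .$$
There are no poles between $c+\mathrm i\mathbb R$ and $\mathcal C$, and the integrand decays exponentially there by Proposition 3.2. We may therefore move each contour to $\mathcal C$.

Now replace $z$ by $zb^n$, keeping $g$ fixed. This replaces $h(\xi)$ by $h(b^n\xi)$. If $\eta^{(n)}$ is the state of the chain $\mathsf P_n^b$ after $n$ steps from $e_1$, we get
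$$\mathbb E\,h(b^n\eta^{(n)})=\int_{\mathcal C^n}M(\lambda)\prod_j\Big(\frac{\Gamma(b+\lambda_j)b^{-\lambda_j}}{\Gamma(b+\alpha_j)b^{-\alpha_j}}\Big)^ns_n(\lambda)\,d\lambda.$$
Let $b\to\infty$. Each $bw_i$ tends to $1$ in probability, so $b^n\eta^{(n)}\to e_1$. The left side thus tends to $h(e_1)$, which equals $F_n(e_1)$ because $n\ge2$. On the right, the product tends to $1$ pointwise. Since $x_j=|y_j|$ on $\mathcal C$, Proposition 3.2 gives dominated convergence. ∎

## 4. Geometric RSK and pairs of non-intersecting paths

Let $n\ge2$. The point-to-line partition function of two non-intersecting paths from $(1,n)$ and $(2,n)$ is
$$L_n^{(2)}=\sum_{k<l}A_kA_l\big(Y_kY_l^{(2)}-Y_k^{(2)}Y_l\big).$$
Put $p_k=A_kY_k/L_n$, $\Phi_k=p_1+\dots+p_k$ and $\rho_k=Y_k^{(2)}/Y_k$. Then
$$D_n:=\frac{L_n^{(2)}}{L_n^2}=\sum_{k<l}p_kp_l(\rho_l-\rho_k)=\sum_{k<n}(\rho_{k+1}-\rho_k)\,\Phi_k(1-\Phi_k).\tag{4.1}$$
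The pair $(L_n,D_n)$ depends only on the ordinary log-gamma environment $(W,A)$.

**Theorem 4.1.** *Let $s>0$ and $c_s=\frac{s/2}{\sinh(s/2)}$. For every measurable $\phi\ge0$,*
$$\mathbb E\big[\phi(L_n)\,e^{-s^2q_n/2}\big]=c_s\,\mathbb E\big[\phi(c_sL_n)\,e^{-4\sinh^2(s/4)\,D_n}\big].$$

*Proof. Step 1: the law of the border entries.* Put the weight $A_k/2$ at $(k,k)$, and relabel $(i,j)$ as $(i,n+1-j)$. This gives an array $w$ of inverse gamma weights of scale $1$ on the staircase $\{a+b\le n+1\}$. Let $t$ be its image under geometric RSK. We use the following properties [OSZ14], [BZ19, Proposition 3.1], [BOZ21, Proposition 4.1].

- The map $w\mapsto t$ is a bijection that preserves volume in logarithmic variables.
- We have $\sum1/w_{a,b}=1/t_{1,1}+\sum(t_{a-1,b}+t_{a,b-1})/t_{a,b}$, with missing entries equal to zero.
- Let $(a,b)$ be the last box of its diagonal. The product of $t$ along that diagonal is the product of $w$ over $[1,a]\times[1,b]$. Moreover, $t_{a,b}$ and $t_{a,b}t_{a-1,b-1}$ are the one- and two-path partition functions of that rectangle.

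The last entries of the diagonals are $m_k/2$, where $m_k=A_kY_k$, and $v_k=t_{k,n-k}$. We have $Y_k=v_{k-1}+v_k$, with $v_0=v_n=0$. By the properties above, the law of $(m,v)$ given the other entries is proportional to
$$\prod_{k=1}^nm_k^{-2\alpha_k-1}dm_k\prod_{k=1}^{n-1}v_k^{\alpha_k+\alpha_{k+1}}\exp\Big(-\frac{2v_k}{m_k}-\frac{2v_k}{m_{k+1}}-\frac{d_k}{v_k}\Big)\frac{dv_k}{v_k}.\tag{4.2}$$
Here $d_k=t_{k-1,n-k}+t_{k,n-k-1}$ if $n\ge3$, and $d_1=1$ if $n=2$.

We claim that
$$d_k/v_k=\rho_{k+1}-\rho_k.\tag{4.3}$$
For $n=2$, both sides equal $1/W_{1,2}$. For $n\ge3$, let $\sigma_kv_k$ be the partition function of $w$ from $(2,1)$ to $(k,n-k)$. The Lindström–Gessel–Viennot lemma gives, for $1<k<n$,
$$t_{k-1,n-k}=\frac{v_{k-1}v_k(\sigma_k-\sigma_{k-1})}{v_{k-1}+v_k}=v_k(\sigma_k-\rho_k)=v_{k-1}(\rho_k-\sigma_{k-1}).$$
Since $\sigma_1=\rho_1$ and $\sigma_{n-1}=\rho_n$, this proves (4.3).

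*Step 2: integrating out the $B_k$.* We use the classical formula
$$\mathbb E\big[e^{-\kappa^2B_k/2}\mid A_k=a\big]=\Big(\frac{\kappa a/2}{\sinh(\kappa a/2)}\Big)^{2\alpha_k+1}\exp\Big(\frac2a-\kappa\coth\frac{\kappa a}2\Big).\tag{4.4}$$
Indeed, by Lamperti's relation, $4e^{b_k}$ run in the clock $\int e^{b_k}$ is a squared Bessel process of dimension $2-4\alpha_k$ that first hits zero at time $A_k$. Given $A_k$, it is a squared Bessel bridge of dimension $2+4\alpha_k$ from $4$ to $0$, with integral $4B_k$. So (4.4) is the Pitman–Yor bridge formula [RY99, Chapter XI].

Apply (4.4), conditionally on $w$, with $\kappa=zY_k$ and $z=s/L$, where $L=\sum m_k$. The factor $e^{-s^2q_n/2}$ turns (4.2) into
$$\prod_{k=1}^n\Big(\frac{z/2}{\sinh\frac{zm_k}2}\Big)^{2\alpha_k+1}dm_k\prod_{k=1}^{n-1}v_k^{\alpha_k+\alpha_{k+1}}\exp\Big(-zv_k\Big[\coth\frac{zm_k}2+\coth\frac{zm_{k+1}}2\Big]-\frac{d_k}{v_k}\Big)\frac{dv_k}{v_k}.\tag{4.5}$$

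*Step 3: a change of variables.* For $0\le k\le n$, put $u_k=m_1+\dots+m_k$ and $\theta_k=\frac z2(u_k-\frac L2)$. Define
$$\tilde u_k=\frac2z\cosh^2\frac s4\,\Big(\tanh\theta_k+\tanh\frac s4\Big),\qquad J_k=\frac{\cosh^2(s/4)}{\cosh^2\theta_k},$$
and set $\tilde m_k=\tilde u_k-\tilde u_{k-1}$ and $\tilde v_k=J_kv_k$. The map $(m,v)\mapsto(\tilde m,\tilde v)$ is a bijection of the positive orthant.

We have $J_0=J_n=1$ and $\tilde L:=\tilde u_n=L/c_s$. At fixed $L$, we have $d\tilde u_k=J_kdu_k$ for $k<n$. Thus
$$\prod_kdm_k=c_s\prod_{k=1}^{n-1}J_k^{-1}\prod_kd\tilde m_k.$$
The addition formulas for hyperbolic functions give
$$\tilde m_k=\sqrt{J_{k-1}J_k}\;\frac2z\sinh\frac{zm_k}2,$$
$$\frac{2J_k}{\tilde m_k}=z\Big(\coth\frac{zm_k}2-\tanh\theta_k\Big),\qquad\frac{2J_k}{\tilde m_{k+1}}=z\Big(\coth\frac{zm_{k+1}}2+\tanh\theta_k\Big).$$
With $\tilde\Phi_k=\tilde u_k/\tilde L$, we also have $\tanh\theta_k=(2\tilde\Phi_k-1)\tanh(s/4)$, and so
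$$J_k=1+4\sinh^2(s/4)\,\tilde\Phi_k(1-\tilde\Phi_k).$$

Substitute these identities in (4.5). The powers of $J_k$ cancel, and $d_k/v_k=J_kd_k/\tilde v_k$. We obtain (4.2) in the variables $(\tilde m,\tilde v)$, multiplied by
$$c_s\exp\Big(-4\sinh^2(s/4)\sum_k\frac{d_k}{\tilde v_k}\tilde\Phi_k(1-\tilde\Phi_k)\Big).$$
By (4.1) and (4.3), the sum is the value of $D_n$ for the new array. Since $L=c_s\tilde L$, the theorem follows. ∎

**Corollary 4.2.** *The law of $D_n$ is symmetric in $\alpha$. For all $i\ne j$,*
$$\mathbb Eq_n=\tfrac1{12}+\tfrac12\mathbb ED_n,\qquad\mathbb ED_n\le\tfrac14(\alpha_i+\alpha_j).$$

*Proof.* By Theorem 4.1 with $\phi=1$, the law of $q_n$ determines that of $D_n$. The former is symmetric by Theorem 3.1. Expanding at $s=0$ gives the mean of $q_n$. By (4.3),
$$0=\rho_1\le\dots\le\rho_n=1/W_{1,n}.\tag{4.6}$$
Hence $D_n\le1/(4W_{1,n})$ by (4.1), and the bound follows by symmetry. ∎

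## 5. The limit law of the overlap

Let $K$ have the Kolmogorov law, $\mathbb P(K\le x)=\sum_{k\in\mathbb Z}(-1)^ke^{-2k^2x^2}$. It is characterized by $\mathbb E\exp(-s^2K^2/(2\pi^2))=c_s$; see [BPY01].

**Theorem 5.1.** *Let $(\alpha_i)_{i\ge1}$ be any sequence of positive numbers. Then $\pi\sqrt{Q_n}/L_n$ converges in law to $K$ if and only if $\sum_i\alpha_i^{-2}=\infty$.*

*If $\alpha_i=\alpha$ for all $i$, then*
$$\Big(\frac{\log Q_n+2n\psi(\alpha)}{(-\psi''(\alpha)\,n)^{1/3}},\ \frac{\pi\sqrt{Q_n}}{L_n}\Big)\ \Longrightarrow\ (\chi,K),$$
*where $\chi$ has the GOE Tracy–Widom law and is independent of $K$.*

*Proof.* By Theorem 4.1 with $\phi=1$, convergence to $K$ is equivalent to $D_n\to0$ in probability.

**Sufficiency.** If $\inf\alpha_i=0$, then $\mathbb ED_n\to0$ by Corollary 4.2. So assume that $a=\inf\alpha_i>0$ and $\Lambda=\sum_{i\le n}\alpha_i^{-2}\to\infty$. By symmetry, we may reorder the first $n$ parameters so that the first and last do not depend on $n$. Then $\rho_n$ has a fixed gamma law. Constants below do not depend on $n$.

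*Step 1: stationary boundary weights.* For $|s|\le a/2$, let $G_l^s$ and $H_l^s$ be independent gamma variables of shapes $\alpha_l+s$ and $\alpha_l-s$. Take them independent of $(W,A)$, and coupled through their quantiles so that they are monotone in $s$. Define $X^s$, up to a constant factor, by $X_{l+1}^s/X_l^s=G_l^s/H_{l+1}^s$. Let $\mu^s$ be the probability measure on $\{1,\dots,n\}$ proportional to $X_l^sY_l$. Put
$$S(l,l)=X_l^s,\qquad S(i,j)=W_{i,j}\big(S(i+1,j)+S(i,j-1)\big).$$

Along each column, the ratios $S(i+1,j)/S(i,j)$ are independent gamma variables of shapes $\alpha_i+s$. Along each row, the ratios $S(i,j-1)/S(i,j)$ are independent gamma variables of shapes $\alpha_j-s$. This is the Burke property [Sep12]. To check it, add the cells one at a time. The two ratios at $(i,j)$ are $(G_i,H_j)/(W_{i,j}(G_i+H_j))$, and they replace the current pair $(G_i,H_j)$. By the beta–gamma algebra, this preserves the joint law of the whole family. In particular,
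$$\mathbb E\sum_l\mu^s_l\rho_l=\mathbb E\,\frac{S(2,n)}{S(1,n)}=\alpha_1+s.\tag{5.1}$$

*Step 2: the location of $\mu^s$.* We use the method of [Rai00, EJS23, LS23]. Put
$$\mathcal F_k(s)=-\sum_{i<k}\psi(\alpha_i+s)-\sum_{j>k}\psi(\alpha_j-s).$$
For $|s|\le a/2$ we have $\mathcal F_k''(s)\ge c\Lambda-C$ with $c>0$. As $k$ goes from $1$ to $n$, $\mathcal F_k'(s)$ decreases in bounded steps from a positive to a negative value. Let $k(\sigma)$ be the first $k$ with $\mathcal F'_k(\sigma)\le0$. It is nondecreasing in $\sigma$, and $|\mathcal F'_{k(\sigma)}(\sigma)|\le C$.

Fix $k=k(\sigma)$ and normalize $X_k=1$. Let $S^{v,u}=\sum_lX_lY_l$, where $X$ uses the parameter $v$ to the left of $k$ and $u$ to the right. Then
$$\mathbb E\,(S^{v,u})^{v-u}=\exp\int_u^v\mathcal F_k.\tag{5.2}$$
To see this, write $S^{v,u}=S(1,k)\cdot S(1,n)/S(1,k)$. The factor $S(1,k)^{v-u}$ tilts the ratios in column $k$ from shapes $\alpha_i+v$ to shapes $\alpha_i+u$, with normalizing constant $\prod_{i<k}\Gamma(\alpha_i+u)/\Gamma(\alpha_i+v)$. After the tilt, Step 1 applies to row $1$ of the rectangle $i\le k\le j$. So the second factor contributes $\prod_{j>k}\Gamma(\alpha_j-v)/\Gamma(\alpha_j-u)$, which proves (5.2).

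Let $s<\sigma$ with $\delta=(\sigma-s)/4\le1$, and put $m=(s+\sigma)/2$. Raising the right parameter from $s$ to $m$ increases the mass of $\{l>k\}$. Hence
$$\mu^s(l>k)\le\min\{1,\,S^{\sigma,m}/S^{s,m}\}\le(S^{\sigma,m}/S^{s,m})^\delta.$$
By the Cauchy–Schwarz inequality and (5.2),
$$\mathbb E\,\mu^s(l>k(\sigma))\le\exp\frac12\Big(\int_m^\sigma\mathcal F_k-\int_s^m\mathcal F_k\Big)\longrightarrow0,\tag{5.3}$$
since $\mathcal F_k'(x)\le C-(c\Lambda-C)(\sigma-x)$ for $x\le\sigma$. Exchanging left and right gives, for $0<s-\sigma\le4$,
$$\mathbb E\,\mu^s(l<k(\sigma))\longrightarrow0.\tag{5.4}$$

*Step 3: the location of $p$.* Fix $0<\varepsilon<\min(1,a/6)$. Put $k=k(2\varepsilon)$ and
$$\Delta_l=\log(X_l^\varepsilon/A_l)-\log(X_k^\varepsilon/A_k).$$
Then
$$p(l>k)\le\frac{\mu^\varepsilon(l>k)}{\mu^\varepsilon(l\le k)}\,\exp\Big(\max_{l\le k}\Delta_l-\min_{l>k}\Delta_l\Big).\tag{5.5}$$
Let $\tau_l$ be the sum of $1/\alpha_i$ over the indices between $k$ and $l$. We have $\psi(x+\varepsilon)-\psi(x-\varepsilon)\ge2\varepsilon/x$, and $\psi(x\pm\varepsilon)-\psi(2x)$ is bounded for $x\ge a$. Therefore
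$$\mathbb E\Delta_l\ge2\varepsilon\tau_l-C\quad(l>k),\qquad\mathbb E\Delta_l\le-2\varepsilon\tau_l+C\quad(l\le k).$$

The centred part of $\Delta_l$ is a combination of a bounded number of partial sums of the centred variables $\log G_i^\varepsilon$, $\log H_i^\varepsilon$ and $\log A_i$, whose variances are at most $C/\alpha_i$. Kolmogorov's maximal inequality, on dyadic ranges of $\tau_l$, gives for $x\ge1$
$$\mathbb P\big(|\Delta_l-\mathbb E\Delta_l|>x+\varepsilon\tau_l\text{ for some }l\big)\le C\sum_{j\ge0}\frac{2^j}{(x+\varepsilon2^j)^2}.$$
The right side tends to $0$ as $x\to\infty$, so the exponential in (5.5) is bounded in probability. By (5.3), $p(l>k(2\varepsilon))\to0$ in probability. In the same way, using $X^{-\varepsilon}$ and (5.4), $p(l<k(-2\varepsilon))\to0$.

*Step 4: conclusion.* Write $k_\pm=k(\pm2\varepsilon)$. Combining (4.6) with (5.1), (5.3) and (5.4) at $s=\pm3\varepsilon$ gives
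$$\mathbb E\rho_{k_+}\le\alpha_1+3\varepsilon+o(1),\qquad\mathbb E\rho_{k_-}\ge\alpha_1-3\varepsilon-o(1).$$
By (4.1),
$$D_n\le\rho_{k_+}-\rho_{k_-}+\rho_n\,p(l\notin[k_-,k_+]).$$
So $\limsup\mathbb ED_n\le6\varepsilon$. As $\varepsilon$ is arbitrary, $\mathbb ED_n\to0$.

**Necessity.** Suppose that $\sum\alpha_i^{-2}<\infty$. Choose $n_0\ge2$ such that $\alpha_i>1$ for $i>n_0$, and put $\bar L_n=L_n\prod_{n_0<i\le n}(\alpha_i-\frac12)$.

By (2.6), the Laplace transform of $\bar L_n$ is nondecreasing in $n\ge n_0$. Hence $\mathbb E\bar L_n^\delta\le\mathbb EL_{n_0}^\delta<\infty$ for a small $\delta\in(0,1)$. Next, subtract $e^{-z}$ from both sides of (2.6) and integrate against $dz/z$. Frullani's integral and the inequality $1-e^{-x}\le x$ give
$$\mathbb E\log\bar L_n\ge\mathbb E\log\bar L_{n-1}-\frac{\mathbb Eq_n}{2(\alpha_n-1/2)^2}.$$
By Corollary 4.2, $\mathbb Eq_n$ is bounded. So $\mathbb E|\log\bar L_n|$ is bounded, and $(\bar L_n,q_n)$ converges in law along a subsequence to some $(L,q)$ with $L>0$.

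Assume that $D_n\to0$ in probability. Then Theorem 4.1 gives
$$\mathbb E\big[L^\lambda e^{-s^2q/2}\big]=c_s^{1+\lambda}\,\mathbb EL^\lambda,\qquad0<\Re\lambda<\delta .$$
Since $\mathbb EL^\lambda$ is analytic and not identically zero, we can fix $\lambda$ with $\Im\lambda>4$ and $\mathbb EL^\lambda\ne0$. The identity extends analytically to $|\arg s|<\pi/4$, where the left side is bounded. But $\log c_s=-s/2+O(\log|s|)$ for large $s$, so the right side is unbounded on the ray $\arg s=\pi/6$. This is a contradiction.

**Equal parameters.** By [BOZ21, Section 6], $Q_n$ has the law of the partition function from $(1,1)$ to $(n,n)$ of the symmetric matrix in Section 1.1. Folding paths across the diagonal shows that this is half of the half-space partition function with diagonal weights $\mathrm{invGamma}(\alpha,1)$ and bulk weights $\mathrm{invGamma}(2\alpha,1)$. By the critical case of the Baik–Rains transition in [IMS22], its logarithm, centred by $-2n\psi(\alpha)$ and divided by $(-\psi''(\alpha)n)^{1/3}$, converges to $\chi$.

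Since $\log q_n$ is tight, the same holds for
$$\chi_n=\frac{2\log L_n+2n\psi(\alpha)}{(-\psi''(\alpha)n)^{1/3}}.$$
Multiplying $L_n$ by $c_s$ changes $\chi_n$ by $o(1)$. For bounded Lipschitz $f$, Theorem 4.1 and $D_n\to0$ therefore give $\mathbb E[f(\chi_n)e^{-s^2q_n/2}]\to c_s\,\mathbb Ef(\chi)$. This is the joint convergence to independent limits. ∎

## 6. Obstructions to further Whittaker formulas

Whittaker functions are symmetric in their parameters. Hence so is every probability measure proportional to $\Psi_{-\alpha}(x)\,\nu(dx)$ with $\nu$ independent of $\alpha$. We test this symmetry at $n=3$, where
$$Y_1=W_{1,3}W_{1,2},\qquad Y_2=W_{1,3}(W_{1,2}+W_{2,3}),\qquad Y_3=W_{1,3}W_{2,3}.$$
In this section, $(A_k,B_k)$ is any coupling of (1.1) whose law depends only on $\alpha_k$.

**Theorem 6.1.**

*(i) If the law of $(L_3,Q_3)$ is symmetric in $\alpha$, then $(A_k,B_k)$ has the law of (1.3).*

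*(ii) Let $a\ge p>0$. Let $X_k$ be independent of $W$, with $\mathbb EX_k=m(\alpha_k)\in(0,\infty)$. If $\mathbb E\sum_kX_kY_k^p$ is symmetric in $\alpha\in(a,\infty)^3$, then $p\in\{1,2\}$ and $(2\alpha-p)\,m(\alpha)$ is constant.*

*(iii) For no coupling is the joint law of $L_3$ and the Burge shape symmetric in $\alpha$.*

Part (ii) excludes three or more replicas, for any boundary weights of finite mean. It also excludes two replicas in the unmodified environment, since $\mathbb EA_k^2=4/((2\alpha_k-1)(2\alpha_k-2))$.

*Proof.* (i) Fix $u,r\ge0$ and define $f_\alpha\in\mathcal B_1$ as in Section 2, using the given coupling. Write $f_i=f_{\alpha_i}$, $\alpha_3=N$ and $T=NW_{1,3}$. By assumption, $\mathbb E\prod_kf_k(yNY_k)$ is symmetric in $\alpha_1,\alpha_2$ for each $y>0$. We expand it as $N\to\infty$.

The factor $f_3$ can be replaced by $1$ at a cost $O(N^{-2})$, because $1-f_3(t)\le C(t+t^2)/N$. Moreover,
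$$\mathbb E\log T=\frac{1/2-\alpha_1}N+o(N^{-1}),\qquad\mathbb E\log^2T\sim\mathbb EW_{2,3}\sim\frac1N,\qquad\mathbb E|\log T|^3=o(N^{-1}).$$
Put $t=yW_{1,2}$ and $U(y)=\mathbb E[f_1(t)f_2(t)]$. Taylor's formula gives
$$\mathbb E\prod_kf_k(yNY_k)=U+\frac1N\Big(\tfrac12(y\partial_y)^2U+(\tfrac12-\alpha_1)yU'+y\,\mathbb E[f_1(t)f_2'(t)]\Big)+o(N^{-1}).$$
Let $\phi=f_1f_2'-f_1'f_2$. Symmetry of the coefficient of $1/N$, followed by (2.2), gives
$$\mathbb E\big[(\alpha_2-\alpha_1)\,t(f_1f_2)'(t)-t^2\phi'(t)-(1-\alpha_1-\alpha_2)\,t\phi(t)\big]=0.$$
This holds for all $y>0$. By uniqueness of Laplace transforms in the variable $1/t$, the bracket vanishes identically. Equivalently,
$$V(t):=\frac{\frac12t^2f_\alpha''(t)+(\frac12-\alpha)tf_\alpha'(t)}{f_\alpha(t)}$$
does not depend on $\alpha$.

As $\alpha\to\infty$, (1.1) gives $\alpha A\to1$ and $2\alpha B\to1$ in $L^2$. Hence $V(t)=ut+rt^2$. By (2.1), $f_\alpha$ is the Laplace transform of the pair (1.3).

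(ii) Put $R(x)=\Gamma(x)/\Gamma(x-p)$, $a_k=\alpha_k-p/2$ and $S=\alpha_1+\alpha_2+\alpha_3-p/2$. We have $\mathbb EW_{i,j}^p=1/R(\alpha_i+\alpha_j)$. Writing $(W+W')^p=W^pW'^p(1/W+1/W')^p$ and adding independent gamma variables, we find
$$\mathbb E\sum_kX_kY_k^p=\frac{m(\alpha_1)R(S-a_1)+m(\alpha_2)R(S+a_2)+m(\alpha_3)R(S-a_3)}{\prod_{i<j}R(\alpha_i+\alpha_j)}.$$
Symmetry in $\alpha_1,\alpha_2$ means that $m(\alpha_k)[R(S+a_k)-R(S-a_k)]$ is the same for $k=1$ and $k=2$.

Let $\alpha_3\to\infty$. The bracket equals $2a_kR'(S)+\frac13a_k^3R'''(S)+O(S^{p-5})$, where
$$R'(S)\sim pS^{p-1},\qquad R'''(S)=p(p-1)(p-2)S^{p-3}+O(S^{p-4}).$$
The leading order gives $m(\alpha_1)a_1=m(\alpha_2)a_2$. The next gives $(a_1^2-a_2^2)(p-1)(p-2)=0$. Both claims follow.

(iii) By (i), it suffices to consider the coupling (1.3). The product of the coordinates of the shape is $\Pi=\prod_kB_k\prod_{i<j}W_{i,j}^2$ [BOZ21, Proposition 4.2]. If the joint law were symmetric, then $\mathbb E[L_3\Pi]/\mathbb E\Pi$ would be symmetric on $(2,\infty)^3$.

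Tilting by $\Pi$ replaces each $\alpha_i$ by $\alpha_i-1$ in the law of $W$. So (ii), with $p=1$, would make $(2\alpha-3)\,\mathbb E[AB]/\mathbb EB$ constant. But (4.4) gives $\mathbb E[B\mid A]=\frac{2\alpha+1}{12}A^2+\frac13A$, and therefore
$$(2\alpha-3)\,\frac{\mathbb E[AB]}{\mathbb EB}=\frac{2(6\alpha-5)}{3(2\alpha-1)},$$
which is not constant. ∎

## Appendix A. Proof of Proposition 3.2

For fixed $a>-c$, Stirling's formula gives
$$\log|\Gamma(\lambda_j+a)|=-x_j\log\varrho_j-\tfrac\pi2|y_j|+O(x_j+\log\varrho_j).$$
This implies the bound for fixed $b$.

Shifting the argument $\lceil x_i+x_j\rceil$ steps to the right with the functional equation, we get
$$-\log|\Gamma(\lambda_i+\lambda_j)|\le(x_i+x_j)\log(\varrho_i+\varrho_j)+\tfrac\pi2(|y_i|+|y_j|)+C\big(x_i+x_j+\log(\varrho_i\varrho_j)\big).$$
Since $x_i\le\varrho_i$, for every $\varepsilon>0$ we have
$$x_i\log(\varrho_i+\varrho_j)\le x_i\log\varrho_i+\varepsilon\varrho_j+C_\varepsilon x_i.$$
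Finally, $|\Gamma(w)\Gamma(-w)|^{-1}\le|w|e^{\pi|\Im w|}$.

Add these estimates. In the bound for $\log|Ms_n|$, the coefficient of $x_j\log\varrho_j$ is $-(2n-1)+(n-1)=-n$. The coefficient of $|y_j|$ is
$$\tfrac\pi2\big[-(2n-1)+(n-1)+2(n-1)\big]+(n-1)\varepsilon=\tfrac\pi2(n-2)+(n-1)\varepsilon .$$
Taking $\varepsilon$ small and absorbing the logarithms gives (3.1).

For the last bound, write
$$\log\Big|\frac{\Gamma(b+\lambda)b^{-\lambda}}{\Gamma(b+c)b^{-c}}\Big|=\Re\int_c^\lambda\big(\psi(b+w)-\log b\big)\,dw.$$
On $\mathcal C$ we have $|b+w|\ge b/\sqrt2$, $\psi(b+w)=\log|b+w|+O(1)$ and $\Re\,dw<0$. So the right side is at most $C|\lambda-c|$. Since $\Gamma(b+c)b^{-c}\le C\,\Gamma(b)$ for $b\ge1$, the proof is complete. ∎
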